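\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Spectral and nonlinear stability of solitary waves of the Dirac equation with an arbitrary Hermitian point self-interaction}
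\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the one-dimensional Dirac equation with the point self-interaction $f(\psi^*M\psi)M\psi$, where $M$ is any Hermitian matrix. We determine the spectrum of the linearization at every solitary wave by reducing the eigenvalue problem to a cubic equation in the unit disc. The resulting criterion for spectral stability is necessary and sufficient, and involves no small parameter. The instability caused by breaking parity, previously known for weak coupling and frequencies near the mass, extends down to one third of the mass, and can disappear at strong coupling. We then prove that spectral instability implies orbital instability under a local well-posedness condition, and that waves without internal modes or resonances are asymptotically stable. The latter result covers the concentrated Soler model, with no symmetry assumption on the perturbation.
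\end{abstract}

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{nld}
i\p_t\psi=D\psi-\delta(x)f(\psi^*M\psi)M\psi,
\qquad
D=i\sigma_2\p_x+\sigma_3=\begin{bmatrix}1&\p_x\\-\p_x&-1\end{bmatrix},
\qquad \psi(t,x)\in\C^2,\quad x\in\R,
\end{equation}
and the stability of its solitary waves $\phi(x)e^{-i\omega t}$. Here $\sigma_j$ are the Pauli matrices, $M$ is a Hermitian $2\times2$ matrix, and $f\in C(\R)\cap C^1(\R\setminus\{0\})$ is real, with $f(0)=0$. The mass has been scaled to $1$. The choice $M=\sigma_3$ gives the concentrated Soler model. The Cauchy problem for such equations was studied in \cite{CCNP}.

The closest earlier work is that of Boussa\"{\i}d, Cacciapuoti, Carlone, Comech, Noja and Posilicano \cite{B6}. For $M=\sigma_3$ they found the whole spectrum of the linearization. It contains the eigenvalues $\pm2\omega i$, which are tied to the $\mathbf{SU}(1,1)$ symmetry and to bi-frequency solitary waves \cite{BC18}. They also followed these eigenvalues under two perturbations, for small $\epsilon$ and for $\omega$ close to $1$. The eigenvalues stay imaginary for $M=\sigma_3+\epsilon I$, which preserves parity, and leave the imaginary axis for $M=\sigma_3+\epsilon\sigma_1$, which does not. The second effect is an instance of the instability of embedded eigenvalues of negative energy; compare \cite{CPV}.

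Asymptotic stability has been proved for the Schr\"odinger equation with a point nonlinearity \cite{BKKS,KKS}. For the Dirac equation with a distributed nonlinearity it has been proved for small solitary waves trapped by a potential \cite{PS}, and under spectral hypotheses for perturbations with a prescribed symmetry \cite{BCu,CPS}; the symmetry serves in part to remove the eigenvalues $\pm2\omega i$. Global attraction to two-frequency waves is known for a different, regularized point coupling \cite{KK}. We are not aware of earlier nonlinear stability or instability results for \eqref{nld}.

In Section~\ref{s:model} we state the main result, Theorem~\ref{t:main}, which is proved in Section~\ref{s:proof}. It gives the spectrum of the linearization for every $M$, every $f$, and every solitary wave. Sections~\ref{s:parity} and~\ref{s:broken} apply it to interactions that preserve and break parity. For $M=\sigma_3+\epsilon\sigma_1$ and $f(\tau)=|\tau|^\kappa$ we decide spectral stability for all $\epsilon$, $\omega$ and $\kappa>0$. On the branch considered in \cite{B6} the answer has the following features.
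\begin{itemize}
\item If $0<\epsilon^2<1/17$, then all waves with $1/3\le\omega<1$ are unstable, for every $\kappa$.
\item The value $1/3$ is sharp: a wave with $0<\omega<1/3$ is spectrally stable, for every $\kappa$, once $\epsilon$ is small.
\item The instability does not persist for all $\epsilon$: weakly relativistic waves are spectrally stable if $\kappa\le1$ and $\kappa\epsilon^2>1$.
\end{itemize}

Section~\ref{s:nonlinear} treats the nonlinear dynamics. For the Soler model with $f(\tau)=|\tau|^\kappa$, the results involve the two thresholds found in \cite{B6},
\begin{equation}\label{thresholds}
\mathcal T_\kappa=\frac{(\kappa+1)^2}{\kappa(3\kappa+2)},
\qquad
\Omega_\kappa=\frac{\kappa+1}{2\kappa}.
\end{equation}
The even-odd waves are asymptotically stable for $\omega<\mathcal T_\kappa$ and orbitally unstable for $\omega>\Omega_\kappa$. When $\kappa\le2^{-1/2}$, the first range contains all frequencies. We do not settle nonlinear stability in the presence of an internal mode or a resonance. For the Soler model this leaves the interval $\mathcal T_\kappa\le\omega\le\Omega_\kappa$.

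\section{The model with a Hermitian point self-interaction}\label{s:model}

Let $\cH=H^1(\R\setminus\{0\},\C^2)$. For $u\in\cH$ we write $\hat u=(u(0^+)+u(0^-))/2$ and $[u]=u(0^+)-u(0^-)$, and we compute $Du$ separately on the two half-lines. As in \cite{CCNP,B6}, a solution of \eqref{nld} is a function $\psi\in C_t\cH\cap C^1_tL^2$ such that
\begin{equation}\label{jump}
i\p_t\psi=D\psi,\qquad i\sigma_2[\psi]=\cN(\hat\psi),\qquad\text{where}\quad \cN(a)=f(a^*Ma)Ma.
\end{equation}
For a Hermitian matrix $V$, the restriction $H_V$ of $D$ to $\{u\in\cH:\ i\sigma_2[u]=V\hat u\}$ is selfadjoint \cite{CCNP}. The open unit disc is denoted by $\DD$.

\subsection{Solitary waves}

On $\cG=\C\setminus\{z\in\R:|z|\ge1\}$, let $\nu(z)=\sqrt{1-z^2}$ and $\mu(z)=\nu(z)/(1+z)$, both with positive real part. For $z\in\cG$, the solutions of $Du=zu$ in $\cH$ are
\begin{equation}\label{uz}
u_z[a](x)=\begin{bmatrix}a_1+a_2\,\mu(z)^{-1}\sgn x\\ a_2+a_1\,\mu(z)\sgn x\end{bmatrix}e^{-\nu(z)|x|},\qquad a\in\C^2.
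\end{equation}
They satisfy $\hat u=a$ and $i\sigma_2[u]=B(z)a$, where $B(z)=2\diag(\mu(z),-1/\mu(z))$. For $z\notin\cG$ there is no nonzero solution in $\cH$. A nonzero solitary wave therefore has $|\omega|<1$ and
\[
\phi=u_\omega[q],\qquad B(\omega)q=Vq,\qquad V=f(\tau)M,\qquad \tau=q^*Mq .
\]
Since $B(\omega)$ is invertible, $f(\tau)\ne0$, and so $\tau\neq0$. We write $\varkappa=\nu(\omega)$, $\mu=\mu(\omega)$, $v=Vq$ and $M_\pm=M_{11}\pm\mu^2M_{22}$, and we attach to the wave the parameters
\begin{equation}\label{params}
\kappa=\frac{\tau f'(\tau)}{f(\tau)},\qquad
d=\frac{\mu^2|q_1|^2-|q_2|^2}{\mu^2|q_1|^2+|q_2|^2},\qquad
b=1-d^2,\qquad
\eta=\frac{M_+}{M_-}\in\R\cup\{\infty\}.
\end{equation}
The even-odd waves are those with $d=1$, and the odd-even waves are those with $d=-1$.

\begin{lemma}\label{l:sw}
Every nonzero solitary wave satisfies
\begin{equation}\label{sw}
d\,\tau f(\tau)>0,\qquad bM_+^2=4\mu^2|M_{12}|^2,\qquad f(\tau)(M_-+dM_+)=4\mu .
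\end{equation}
Conversely, any $\omega\in(-1,1)$, $d\in[-1,1]$ and $\tau\in\R$ satisfying \eqref{sw} come from a solitary wave. If $M_{12}\ne0$, this wave is unique up to a phase.
\end{lemma}

\begin{proof}
Put $\Theta=\diag(\mu^{1/2},\mu^{-1/2})$, $n=\Theta q/|\Theta q|$ and $\tilde V=\frac12\Theta^{-1}V\Theta^{-1}$. Then $d=n^*\sigma_3n$, and $B(\omega)q=Vq$ becomes $\tilde Vn=\sigma_3n$. This is equivalent to
\begin{equation}\label{gamma}
\tilde V=\sigma_3-\gamma\,n_\perp n_\perp^*\quad\text{for some }\gamma\in\R,
\end{equation}
where $n_\perp$ is a unit vector orthogonal to $n$. Hence
\[
\tr\tilde V=-\gamma,\qquad \tr\sigma_3\tilde V=2+\gamma d,\qquad |\tilde V_{12}|^2=\gamma^2b/4,\qquad \tau f(\tau)=q^*v=2d|\Theta q|^2 .
\]
By the definition of $\tilde V$, the first three left-hand sides equal $f(\tau)M_+/(2\mu)$, $f(\tau)M_-/(2\mu)$ and $f(\tau)^2|M_{12}|^2/4$. This gives \eqref{sw}, and also $\eta=-\gamma/(2+\gamma d)$. Conversely, the first three relations imply \eqref{gamma} for a unit vector $n$ with $n^*\sigma_3n=d$, unique up to a phase if $\gamma\ne0$. The fourth then fixes $|\Theta q|$.
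\end{proof}

\subsection{Spectrum of the linearization operator}

Substitute $\psi=e^{-i\omega t}(\phi+u)$ in \eqref{jump}, keep the linear terms, and regard $(u,\bar u)$ as independent unknowns $(u_+,u_-)$. The generator of the resulting system is
\[
\bA(u_+,u_-)=\big(-i(D-\omega)u_+,\ i(D-\omega)u_-\big).
\]
It acts in $L^2(\R,\C^4)$, and its domain consists of the pairs in $\cH\times\cH$ such that
\begin{equation}\label{linjump}
i\sigma_2[u_+]=V\hat u_++\theta v,\qquad i\sigma_2[u_-]=\bar V\hat u_-+\theta\bar v,\qquad
\theta=\frac{\kappa}{q^*v}\,(v^*\hat u_++\bar v^*\hat u_-).
\end{equation}
The wave is called \emph{spectrally stable} if $\sigma(\bA)\subset i\R$, and \emph{spectrally unstable} otherwise. For $\kappa=0$ the operator $\bA$ is skew-adjoint, so from now on we assume that $\kappa\ne0$. Define
\begin{equation}\label{h}
y=d\Big(1+\frac1\kappa\Big),\qquad
h(p)=\frac{2\omega d^2}{1+p}+b\,\frac{2\omega p-\eta(1+p)}{Q(p)},\qquad
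Q(p)=(1+p)(p+\eta^2)-4\omega\eta p .
\end{equation}
The last term of $h$ is omitted if $\eta=\infty$, and common factors are always cancelled. Let
\[
p_T=-\big(\sqrt{1+|\omega|}-\sqrt{|\omega|}\big)^2\in[-1,0).
\]

\begin{theorem}\label{t:main}
Let $M$ be any Hermitian matrix, and let $\phi e^{-i\omega t}$ be any nonzero solitary wave with $\kappa\ne0$.
\begin{enumerate}
\item The spectrum of $\bA$ consists of the rays $\pm i[1-|\omega|,\infty)$, the eigenvalue $0$, and the nonzero eigenvalues. The latter are exactly the following.
\begin{enumerate}
\item[(a)] The numbers $\pm\lambda$ given by
\begin{equation}\label{lambda}
\lambda^2=\frac{4\varkappa^4\,p\,(1+p)^2}{(1-p)^2\big((1+p)^2-4\omega^2p\big)},
\end{equation}
where $p$ ranges over the solutions of $h(p)=y$ in $\DD\setminus([-1,p_T]\cup\{0\})$.
\item[(b)] If $d^2=1$ and $0<|\eta|<1$, the numbers $\pm2i\varkappa^2\eta/(1+\eta^2-2\omega\eta)$.
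\end{enumerate}
\item In (a), $\lambda$ is imaginary for $p\in(p_T,0)$, real for $p\in(0,1)$, and off both axes for $p\notin\R$. Thus the wave is spectrally unstable if and only if $h(p)=y$ has a solution in $\DD\setminus(-1,0]$.
\item Suppose that $\eta\neq\infty$ and $\omega b\eta\ne0$. Then the solutions in $\DD$ are the roots in $\DD$ of
\begin{equation}\label{P}
P(p)=(1+p)Q(p)\big(y-h(p)\big)=c_3p^3+c_2p^2+c_1p+c_0 .
\end{equation}
There are eigenvalues off both axes if and only if $P$ has nonreal roots and
\begin{equation}\label{S}
S:=c_3(c_3-c_1)-c_0(c_0-c_2)>0 .
\end{equation}
In the remaining cases all eigenvalues lie on the axes, unless $h\equiv y$, which forces $\omega=0$ and $\kappa=-1$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

\subsection{Reduction to a scalar equation}

The function $Y(z)=(\mu(z)-\mu)/(\mu(z)+\mu)$ maps $\cG$ conformally onto $\DD$ and commutes with complex conjugation. Its inverse is given by
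\begin{equation}\label{zY}
z-\omega=-\frac{2\varkappa^2Y}{1+Y^2-2\omega Y}.
\end{equation}
Since $\mu(z)=\mu(1+Y)/(1-Y)$, formula \eqref{gamma} gives
\[
B(z)-V=2\Theta T\Theta,\qquad T=E^{-1}+\gamma\,n_\perp n_\perp^*,\qquad E=\frac{I-Y\sigma_3}{2Y}.
\]
Put $\ell(Y)=(2+\gamma d)Y+\gamma$; its zero is $\eta$. Using $n_\perp^*\sigma_3n_\perp=-d$, we find $1+\gamma n_\perp^*En_\perp=\ell(Y)/(2Y)$. The formulas for a rank-one perturbation then yield
\begin{equation}\label{Tinv}
\det T=\frac{2Y\ell(Y)}{1-Y^2},\qquad T^{-1}=E-\frac{2\gamma Y}{\ell(Y)}\,En_\perp n_\perp^*E .
\end{equation}
In particular, the eigenvalues of $H_V$ correspond to $Y=0$ and, if $|\eta|<1$, to $Y=\eta$. Since $v=2|\Theta q|\,\Theta\sigma_3n$ and $|n_\perp^*\sigma_3n|^2=b$, we obtain
\begin{equation}\label{k}
k(z):=\frac{v^*(B(z)-V)^{-1}v}{q^*v}=\frac{n^*\sigma_3T^{-1}\sigma_3n}{d}=\frac{G(Y)-d}{2d},
\qquad G(Y)=\frac{d^2}{Y}+\frac{b}{Y-\eta}.
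\end{equation}

Write $\lambda=-i\Lambda$, $z_\pm=\omega\pm\Lambda$ and $Y_\pm=Y(z_\pm)$. Suppose first that $\lambda$ is off the rays, which means that $z_\pm\in\cG$. An eigenvector has the form $u_\pm=u_{z_\pm}[a_\pm]$, and \eqref{linjump} becomes $\bM(\Lambda)(a_+,a_-)=0$, where
\[
\bM(\Lambda)=\begin{bmatrix}B(z_+)-V&0\\0&B(z_-)-\bar V\end{bmatrix}
-\frac{\kappa}{q^*v}\begin{bmatrix}v\\\bar v\end{bmatrix}\begin{bmatrix}v\\\bar v\end{bmatrix}^* .
\]
If $\bM(\Lambda)$ is invertible, then $\lambda$ is in the resolvent set: apply the free resolvent, and restore the jump condition by adding functions \eqref{uz}. Since $B(z)-\bar V=(B(z)-V)^T$,
\begin{equation}\label{det}
\det\bM=\det(B(z_+)-V)\,\det(B(z_-)-V)\,\Delta,
\end{equation}
where
\[
\Delta=1-\kappa\big(k(z_+)+k(z_-)\big)=\frac\kappa d\Big(y-\frac{G(Y_+)+G(Y_-)}2\Big).
\]

Let $\Lambda\ne0$, so that $Y_+$ and $Y_-$ are distinct and nonzero. The first two factors in \eqref{det} vanish only if one of $Y_\pm$ equals $\eta$. If $b>0$, this simple zero is cancelled by a simple pole of $\Delta$. If $b=0$, it is not cancelled, and \eqref{zY} gives the eigenvalues (b). All other nonzero eigenvalues off the rays are the zeros of $\Delta$.

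Now let $\lambda$ lie on the rays. It belongs to the spectrum, as Weyl sequences supported away from the origin show. For an eigenvector, one component vanishes, and its jump condition gives $\theta=0$. The other component is then, up to conjugation, an eigenfunction $u$ of $H_V$ with eigenvalue different from $\omega$ and with $v^*\hat u=0$. Conversely, such an eigenfunction gives an eigenvector of $\bA$. It must have $Y=\eta\ne0$, and there $\ker T$ is spanned by $En_\perp$. Hence $v^*\hat u=0$ if and only if $b=0$, and we again obtain (b). Finally, $(i\phi,-i\bar\phi)\in\ker\bA$.

\subsection{The variable $p$}

For $\Lambda\neq0$, formula \eqref{zY} reads $Y_\pm+Y_\pm^{-1}=2\omega\mp2\varkappa^2/\Lambda$. Adding the two identities and setting $p=Y_+Y_-$, we get
\begin{equation}\label{curve}
Y_++Y_+^{-1}+Y_-+Y_-^{-1}=4\omega,\qquad\text{that is,}\qquad Y_++Y_-=\frac{4\omega p}{1+p}.
\end{equation}
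Subtracting them and squaring gives \eqref{lambda}. From \eqref{curve},
\begin{equation}\label{hG}
Q(p)=(1+p)(Y_+-\eta)(Y_--\eta),\qquad \frac{G(Y_+)+G(Y_-)}2=h(p),\qquad \Delta=\frac\kappa d\big(y-h(p)\big).
\end{equation}

Conversely, let $p\in\DD\setminus\{0\}$, and let $Y_\pm$ be the roots of $Y^2-\frac{4\omega p}{1+p}Y+p$. They satisfy \eqref{curve}. By \eqref{zY}, they come from a pair $\pm\Lambda$ if and only if both lie in $\DD$. There are three cases.
\begin{itemize}
\item If $0<p<1$, the roots are complex conjugates of modulus $\sqrt p$, so both lie in $\DD$.
\item If $-1<p<0$, the roots are real. Both lie in $\DD$ if and only if $(1+p)^2>4|\omega p|$, that is, $p>p_T$.
\item If $p\notin\R$ and $h(p)=y$, we claim that both roots lie in $\DD$. Otherwise we may assume $|Y_+|\ge1>|Y_-|$. The imaginary part of \eqref{curve} is
\[
(1-|Y_+|^{-2})\Im Y_+=(|Y_-|^{-2}-1)\Im Y_- .
\]
So $\Im Y_+\Im Y_-\ge0$, and $Y_\pm$ are not both real. But $\Im G(Y)$ is a negative multiple of $\Im Y$. Hence $\Im h(p)\ne0$, a contradiction.
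\end{itemize}
This proves Part 1. If $\Lambda$ is real or imaginary, then $p$ is real. Together with \eqref{lambda}, this proves Part 2.

In the setting of Part 3, a common zero in $\DD$ of $Q$ and $2\omega p-\eta(1+p)$ would give $Y_+=Y_-=\eta$. Then $\eta+\eta^{-1}=2\omega$, which is impossible. So $P$ and $y-h$ have the same zeros in $\DD$. If $P$ has a nonreal root $p_1$, write $P=(c_3p+c)(p-p_1)(p-\bar p_1)$. The Schur--Cohn expression \eqref{S} then equals $(1-|p_1|^2)\,|c_3+cp_1|^2$, which is positive exactly when $p_1\in\DD$. In the remaining cases $h$ is either a real M\"obius function or, only if $\omega=0$, identically zero. \qed

\section{Parity-preserving self-interactions}\label{s:parity}

Let $M$ be diagonal and consider an even-odd wave. Then $d=1$ and $h(p)=2\omega/(1+p)$, whatever the entries of $M$ are. Theorem~\ref{t:main} gives the following at once.

\begin{corollary}\label{c:parity}
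Apart from the imaginary pair (b), the spectrum of $\bA$ is the same as for the Soler model with the same $\omega$ and $\kappa$. For $\kappa>0$, the wave is spectrally unstable if and only if $\omega>\Omega_\kappa$.
\end{corollary}

For $M=\sigma_3+\epsilon I$ we have $\eta=(\omega+\epsilon)/(1+\omega\epsilon)$. The pair (b) exists for $|\epsilon|<1$, $\epsilon\ne-\omega$, and equals
\[
\pm2i\,\frac{(\omega+\epsilon)(1+\omega\epsilon)}{1+2\omega\epsilon+\epsilon^2}.
\]
This is the exact form of the eigenvalues in \cite[Theorem 4.1]{B6}. Substituting $p=\omega/\Omega_\kappa-1$ in \eqref{lambda} recovers the formula of \cite{B6} for the other eigenvalues.

\section{Self-interactions with broken parity}\label{s:broken}

In this section $f(\tau)=|\tau|^\kappa$ with $\kappa>0$.

\smallskip\noindent{\bf Model and solitary waves.}
Let $M=\sigma_3+\epsilon\sigma_1$, where $\epsilon\ne0$. By Lemma~\ref{l:sw},
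\[
\eta=\omega,\qquad b=1-d^2=\frac{\epsilon^2\varkappa^2}{\omega^2},\qquad f(\tau)=\frac{2\varkappa}{1+\omega d}.
\]
Solitary waves exist exactly when $\epsilon^2/(1+\epsilon^2)<\omega^2<1$. Up to a phase there is then one for each sign of $d$. The equation $h=y$ is invariant under $(\omega,d)\mapsto(-\omega,-d)$, so we take $\omega>0$. The branch studied in \cite{B6} has $d>0$.

\smallskip\noindent{\bf Linearization.}
The equation $h=y$ becomes $g(p)=X$, where
\[
g(p)=\frac{2d^2}{1+p}-b\,\frac{1-p}{Q(p)},\qquad Q(p)=p^2+(1-3\omega^2)p+\omega^2,\qquad X=\frac d\omega\Big(1+\frac1\kappa\Big).
\]
The coefficients of $P/\omega=(X(1+p)-2d^2)Q+b(1-p^2)$, starting with the leading one, are
\begin{equation}\label{coeffs}
X,\qquad X(2-3\omega^2)-2d^2-b,\qquad X(1-2\omega^2)-2d^2(1-3\omega^2),\qquad (X-2d^2)\omega^2+b .
\end{equation}
With $Z=X-d^2$, substitution in \eqref{S} gives $S=2\omega^2\varkappa^2\Sigma$, where
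\begin{equation}\label{Sigma}
\Sigma=2\omega^2Z^2+\big(\varkappa^2-\epsilon^2(1+\omega^2)\big)Z+\varkappa^2\Big(d^4-\frac{\epsilon^4}{\omega^4}\Big).
\end{equation}
The discriminant of $Q$ is $\varkappa^2(1-9\omega^2)$. So $Q>0$ on $\R$ if $\omega>1/3$, while for $\omega\le1/3$ it has roots $-1<p_-\le p_+<0$. Put
\[
X_0=g(0)=2d^2-\frac b{\omega^2},\qquad
X_*=\begin{cases}\min_{(p_-,p_+)}g,&\omega<1/3,\\+\infty,&\omega\ge1/3.\end{cases}
\]

\begin{theorem}\label{t:broken}
Let $\epsilon\ne0$, $\kappa>0$ and $|\epsilon|/\sqrt{1+\epsilon^2}<\omega<1$.
\begin{enumerate}
\item The wave with $d>0$ is spectrally unstable if and only if either $X<X_0$, or both $\Sigma>0$ and $X<X_*$.
\item This wave is spectrally unstable for every $\kappa>0$ if $\omega\ge1/3$ and $\epsilon^2<\omega^2/(2-\omega^2)$. It is spectrally stable for every $\kappa>0$ if $\omega<1/3$ and
\begin{equation}\label{small}
\frac{2d^2}{1-\omega}+\frac{b}{\omega(1-3\omega)}\le\frac d\omega .
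\end{equation}
For fixed $\omega<1/3$, condition \eqref{small} holds for all small $\epsilon$.
\item The wave with $d<0$ is spectrally stable if and only if $P$ has only real roots and all the numbers \eqref{coeffs} are nonpositive. For $\omega\le1/3$ this means $X\le X_0$. For $\omega\ge2^{-1/2}$ it never happens.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Part 1.} Here $X>d^2/\omega>g(1)=d^2$. We first show that
\begin{equation}\label{down}
-1<p<1,\quad Q(p)>0,\quad g(p)\ge d^2/\omega\qquad\Longrightarrow\qquad g'(p)<0 .
\end{equation}
The hypotheses give
\[
0<b\,\frac{1-p}{Q}\le d^2\,\frac{2\omega-1-p}{\omega(1+p)}<d^2\,\frac{1-p}{1+p}.
\]
Hence $1+p<2\omega$ and $b/Q<d^2/(1+p)$. With $U=2\varkappa^2-(1-p)^2$, we have
\[
g'=-\frac{2d^2}{(1+p)^2}+\frac{bU}{Q^2},\qquad 2Q-(1+p)U=(1-p)\big(4\omega^2-(1+p)^2\big)>0 .
\]
Thus $U/Q<2/(1+p)$, and \eqref{down} follows.

Now $g\to+\infty$ as $p\downarrow-1$, and $g\to-\infty$ as $p$ approaches a zero of $Q$ from within $\{Q>0\}$. By \eqref{down}, $P$ has exactly one root $p_0$ in $(-1,1]\cap\{Q>0\}$. This root is simple, and it is positive if and only if $X<X_0$. In that case the wave is unstable, so suppose that $p_0\le0$. There is no root $p\le-1$, because $g<0$ for $p<-1$ and $P(-1)\ne0$.

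If $X\ge X_*$, the other two roots lie in $(p_-,p_+)$, since $g\to+\infty$ at both ends of this interval. The wave is then stable. If $X<X_*$, the other two roots $p_1,p_2$ are either nonreal or both greater than $1$. In the first case, Theorem~\ref{t:main} gives instability exactly when $\Sigma>0$. In the second case the wave is stable, and $S=c_3^2(1-p_1p_2)(1-p_0p_1)(1-p_0p_2)<0$.

\emph{Part 2.} Let $\omega\ge1/3$, and suppose that the number
\[
\varrho:=1-\epsilon^2\,\frac{2-\omega^2}{\omega^2}=d^2-\frac{\epsilon^2}{\omega^2}=1-2b-\epsilon^2
\]
is positive. If $X<X_0$ we are done. Otherwise $2\omega^2Z+\varkappa^2\ge(1+\omega^2)(1-2b)$, and $Z>0$. Therefore
\[
\Sigma\ge\varrho\,\big((1+\omega^2)Z+\varkappa^2(d^2+\epsilon^2/\omega^2)\big)>0 .
\]
Next let $\omega<1/3$. Then $p_0<p_-<0$. Since $Q(-\omega)=\omega(1+\omega)(3\omega-1)<0$, we have $X_*\le g(-\omega)$, and $g(-\omega)$ is the left-hand side of \eqref{small}. So \eqref{small} implies $X>X_*$. As $\epsilon\to0$, it reduces to $2/(1-\omega)\le1/\omega$, which holds strictly.

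\emph{Part 3.} Now $X<0$. For $p<-1$ we have $g(p)<2d^2/(1+p)$, and $g(-\infty)=0$. So there is a root $p_0<-1-2d^2/|X|$. The other two roots satisfy
\[
p_1p_2=\frac{\omega^2(1+2d^2/|X|)-b/|X|}{|p_0|}<\omega^2 .
\]
If they are nonreal, they lie in $\DD$ and the wave is unstable. Also $g>0$ on $[1,\infty)$, so any positive root lies in $(0,1)$. Thus stability means that all roots are real and nonpositive, which is the stated condition. For $\omega\le1/3$, the roots $p_1,p_2$ lie in $(-1,p_-)$ and $(p_+,1)$, and the second is nonpositive if and only if $X\le g(0)$. For $\omega^2\ge1/2$, the third number in \eqref{coeffs} is positive.
\end{proof}

In the nonrelativistic limit there is a simple answer for a general matrix $M$.

\begin{theorem}\label{t:nonrel}
Let $M_{11}>0$ and $M_{12}\ne0$, and put $\mathfrak m=M_{11}M_{22}+\kappa|M_{12}|^2$. For $\omega$ close to $1$, the wave with $d>0$ is spectrally unstable if $\kappa>1$ or $\mathfrak m<0$. It is spectrally stable if $\kappa\le1$ and $\mathfrak m>0$.
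\end{theorem}

\begin{proof}
Let $\beta=-M_{22}/M_{11}$ and $\epsilon=|M_{12}|/M_{11}$. Up to $O(\mu^4)$, we have $\omega=1-2\mu^2$, $\eta=1-2\beta\mu^2$ and $b=4\epsilon^2\mu^2$. With $L=y-2\omega d^2$,
\[
P=(yp+L)Q-b\,(p^2-1)+O(\mu^4),\qquad
Q=(p-1)^2+O(\mu^2)(p-1)+8\mu^2+O(\mu^4),
\]
and $y+L\to2/\kappa$. So one root $p_0$ tends to $(\kappa-1)/(\kappa+1)$, and two roots tend to $1$. The latter are nonreal, because these formulas show that $P>0$ on a fixed real neighbourhood of $1$.

If $\kappa>1$, then $p_0\in(0,1)$. If $\kappa\le1$, then $L>0$ and $c_0=L\eta^2+b\eta>0$, so $p_0<0$. Finally, expanding \eqref{S} gives
\[
S=(1-\eta^2)(y+L)^2-2b(y+L)+O(\mu^4)=\frac{16\mu^2}{\kappa^2}(\beta-\kappa\epsilon^2)+O(\mu^4).
\]
Since $\beta-\kappa\epsilon^2=-\mathfrak m/M_{11}^2$, Theorem~\ref{t:main} completes the proof.
\end{proof}

\section{Nonlinear instability and asymptotic stability}\label{s:nonlinear}

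We return to general $M$ and $f$, and assume that $f\in C^\infty(\R\setminus\{0\})$, $\kappa\ne0$ and $h(1)\ne y$. As $\Lambda\to\infty$ in the closed upper half-plane, $B(z_\pm)\to\mp2iI$ and $p\to1$. So the last assumption says that $\bM(\infty)$ is invertible.

\smallskip\noindent{\bf The Cauchy problem.}
We consider data $\psi_0\in\cH$ that satisfy the jump condition in \eqref{jump}. By \cite[Section 3]{CCNP}, the Cauchy problem is equivalent to a Volterra equation for $a=\hat\psi\in H^1_{\rm loc}$,
\[
a(t)-\tfrac i2\cN(a(t))=a_0(t)+\int_0^tK_0(t-t')\,\cN(a(t'))\,dt' .
\]
Here $K_0$ is smooth, and $a_0$ is the value at the origin of the free evolution of $\psi_0$, with $\|a_0\|_{H^1(0,1)}\le C\|\psi_0\|_\cH$. In \cite{CCNP}, the map $a\mapsto a-\frac i2\cN(a)$ is assumed to be a global diffeomorphism. Its Jacobian at $q$ is a nonzero multiple of $\det\bM(\infty)$, so in our setting it is a local diffeomorphism. Inverting it locally and applying the contraction principle gives a unique solution on a time interval of fixed length, for all data in a fixed $\cH$-neighbourhood of the orbit $\{e^{i\theta}\phi:\theta\in\R\}$.

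\begin{theorem}\label{t:inst}
If the wave is spectrally unstable, then it is orbitally unstable. More precisely, there is a solution on $(-\infty,0]$ such that $e^{i\omega t}\psi(t)\to\phi$ in $\cH$ as $t\to-\infty$, while $\psi(0)$ is not on the orbit of $\phi$.
\end{theorem}

\begin{proof}
Since $h\not\equiv y$, there are finitely many eigenvalues. Choose an eigenvalue $\lambda$ with maximal real part $\alpha>0$, and an eigenvector $(u_+,u_-)$. Then $u_1=e^{\lambda t}u_++\overline{e^{\lambda t}u_-}$ solves the linearized equation. After multiplying the eigenvector by $i$ if necessary, $u_1(0)\ne0$. Since $(i\phi,-i\bar\phi)\in\ker\bA$, the vector $u_1(0)$ is not a real multiple of $i\phi$.

Let $\beta=3\alpha/2$. For $N\in e^{\beta t}H^2(\R)$, consider
\[
i\p_tw=(D-\omega)w,\qquad i\sigma_2[w]=\cN'(q)\hat w+N,
\]
where $\cN'$ is the real-linear differential. On the line $\Im\Lambda=\beta$, the functions $\bM(\Lambda)^{-1}$, $B(z_\pm)$ and $1/\Re\nu(z_\pm)$ are bounded. The Fourier--Laplace transform and \eqref{uz} therefore give a solution with $e^{-\beta t}\hat w\in H^2(\R)$ and $e^{-\beta t}w\in H^2(\R,L^2)\cap H^1(\R,\cH)$, bounded in terms of $N$. Using an extension operator, we obtain the same on $(-\infty,0]$.

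We seek $\psi=e^{-i\omega t}(\phi+\varepsilon u_1+w)$. This requires $N=\cN(q+a)-\cN(q)-\cN'(q)a$ with $a=\varepsilon\hat u_1+\hat w$. Let $\hat w$ lie in the ball of radius $\varepsilon$ in $e^{\beta t}H^2(-\infty,0)$. Then $a=O(\varepsilon)$ in $e^{\beta t/2}H^2(-\infty,0)$. So $N=O(\varepsilon^2)$ in $e^{\beta t}H^2(-\infty,0)$, with Lipschitz constant $O(\varepsilon)$ in $\hat w$. The contraction principle gives a solution with $\|w(t)\|_\cH\le C\varepsilon^2e^{\beta t}$. For small $\varepsilon$, the $L^2$-distance from $\psi(0)$ to the orbit is at least $c\varepsilon$ with $c>0$.
\end{proof}

For the stability result we distinguish two cases.
\begin{itemize}
\item[(I)] Either $|\eta|>1$, or $d^2<1$ and $\eta\ne0$. We set $\mathcal I=\{1\}$.
\item[(II)] $d^2=1$ and $|\eta|<1$. We set $\mathcal I=\{1,2\}$. Here $M$ is diagonal by \eqref{sw}.
\end{itemize}
Case (II) includes the Soler model. The eigenvalues (b), which may be embedded, are allowed in this case.

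\begin{theorem}\label{t:stab}
Assume (I) or (II), and suppose that
\begin{equation}\label{nomode}
h(p)\ne y\qquad\text{for all }p\in\overline\DD\setminus[-1,p_T).
\end{equation}
If $\varepsilon_0=\|\psi_0-\phi\|_\cH$ is small enough, then the solution exists for all $t\ge0$, and
\[
\sup_{t\ge0}\,\inf_{\theta\in\R}\|\psi(t)-e^{i\theta}\phi\|_\cH\le C\varepsilon_0 .
\]
Moreover, there are an exact solution $\sum_{j\in\mathcal I}\phi_j^+e^{-i\omega_j^+t}$ of \eqref{nld}, real functions $\vartheta_j(t)$, and $\psi_+\in L^2$ such that
\[
\lim_{t\to+\infty}\Big\|\psi(t)-\sum_{j\in\mathcal I}e^{-i\vartheta_j(t)}\phi_j^+-e^{-itH_0}\psi_+\Big\|_{L^2}=0 .
\]
Here $H_0$ is the free Dirac operator. One has $\|\phi_1^+-\phi\|_\cH\le C\varepsilon_0$ and, in case (II), $\|\phi_2^+\|_\cH\le C\varepsilon_0$.
\end{theorem}

The proof combines modulation \cite{SW} with local smoothing \cite{Kato}, as is usual in the energy space \cite{Miz,PS}. The time-dependent phase is treated as a perturbation in a Wiener algebra, in the spirit of \cite{Bec}.

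\subsection{Linear estimates}

In case (II), let $V_0=V$. In case (I), let $V_0$ be obtained from $V$ by replacing $\gamma$ in \eqref{gamma} with $-2/d$, which makes $\ell$ constant. In both cases $(V-V_0)q=0$. By \eqref{Tinv}, the operator $H=H_{V_0}$ has exactly $|\mathcal I|$ orthonormal eigenfunctions $\varphi_j$, with eigenvalues $\omega_j$. We take $\varphi_1=\phi/\rho$, where $\rho=\|\phi\|_{L^2}$, and in case (II) we take $\varphi_2$ of the opposite parity. Let $\Pi$ be the projection onto their orthogonal complement. The operator $\cR(z)=(H-z)^{-1}\Pi$ is holomorphic in $\cG$.

For $\xi\in\C^2$, we regard $\delta\xi$ as the functional $w\mapsto\hat w^*\xi$ on the domain of $H$. By Green's formula, $u\in\cH$ satisfies $i\sigma_2[u]=V_0\hat u+\xi$ if and only if $Hu=Du+\delta\xi$. Hence $(H-z)^{-1}\delta\xi=u_z[(B(z)-V_0)^{-1}\xi]$, and the mean value of $\cR(z)\delta\xi$ at the origin is $R(z)\xi$, where
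\begin{equation}\label{R}
R(z)=(B(z)-V_0)^{-1}-\sum_{j\in\mathcal I}\frac{\hat\varphi_j\hat\varphi_j^*}{\omega_j-z}.
\end{equation}
By \eqref{zY} and \eqref{Tinv}, $R$ is a rational function of $Y$ without poles in $\overline\DD$.

Let $\mathcal A$ be the algebra of transforms $\int_{[0,\infty)}e^{izt}K(dt)$ of measures $K\in\C\delta_0+L^1(0,\infty)$. We use the Paley--Wiener theorem \cite[Chapter 2]{GLS}: a matrix over $\mathcal A$ is invertible over $\mathcal A$ if its determinant has no zeros in $\{\Im z\ge0\}\cup\{\infty\}$.

The function $\mathcal J(z)=\nu(z)+iz$ is the transform of $J_1(t)/t\in L^1$, where $J_1$ is the Bessel function. Since $\mu(z)=(1+i\mathcal J)/(i+\mathcal J)$, the function $R$ is rational in $\mathcal J$ and bounded. Therefore $R$ is the transform of a finite matrix-valued measure $K$ on $[0,\infty)$, with entries in $\C\delta_0+L^1$.

Fix a circle $\Gamma\subset\cG$ enclosing the $\omega_j$. Below, $\|\cdot\|_2$ is the norm of $L^2(0,t_1)$, and the constants do not depend on $t_1$.

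\begin{lemma}\label{l:lin}
Let $\chi=\Pi\chi\in C_t\cH\cap C^1_tL^2$ solve, on $[0,t_1]$,
\begin{equation}\label{lineq}
i\p_t\chi=H\chi-\Pi\delta F(t)-\oint_\Gamma\cR(z')\,\delta F_1(t,z')\,dz',
\end{equation}
where $F\in H^1(0,t_1)$ and $F_1$ is continuous. Put $\mathcal B=\|\chi(0)\|_\cH+\sup_{z'\in\Gamma}\|F_1(\cdot,z')\|_2$. Then
\[
\|\hat\chi-K*F\|_2+\|\p_t\hat\chi-K*\dot F\|_2\le C\mathcal B,\qquad
\sup_t\|\chi(t)\|_\cH\le C(\mathcal B+\|F\|_2+\|\dot F\|_2).
\]
If $t_1=\infty$ and these bounds are finite, then $e^{itH}\chi(t)$ converges in $L^2$ as $t\to\infty$.
\end{lemma}

\begin{proof}
The quantity $\Im z\,\|\cR(z)\delta\xi\|_{L^2}^2=\Im\,\xi^*R(z)\xi$ is bounded, so the spectral measure of $\Pi\delta\xi$ has a bounded density. By Plancherel's theorem,
\[
w[F](t):=i\int_0^te^{-i(t-t')H}\Pi\delta F(t')\,dt'\quad\text{satisfies}\quad\|w[F](t)\|_{L^2}\le C\|F\|_2 .
\]
Also $e^{itH}w[F](t)$ converges when $F\in L^2(0,\infty)$. By duality, the mean value at the origin of $e^{-itH}\Pi u$ has $L^2_t$-norm at most $C\|u\|_{L^2}$.

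Duhamel's formula gives $\chi=\chi^{(1)}+\chi^{(2)}$, where
\[
\chi^{(1)}=e^{-itH}\chi(0)+w[F],\qquad \chi^{(2)}=\oint_\Gamma\cR(z')\,w[F_1(\cdot,z')]\,dz' .
\]
The convergence statement follows. Equation \eqref{lineq} implies that $F=i\sigma_2[\chi]-V_0\hat\chi$. Hence $|F(0)|\le C\mathcal B$, and
\[
\p_t\chi^{(1)}=e^{-itH}\chi_1+w[\dot F],\qquad \chi_1=-i\Pi D\chi(0).
\]
Thus $\chi^{(1)}$, $\p_t\chi^{(1)}$ and $H\chi^{(1)}-\delta F=D\chi^{(1)}$ are bounded in $L^2$, while $\chi^{(2)}$ is bounded in the domain of $H$. This proves the second estimate.

For the first estimate, extend $F$ and $F_1$ to $(0,\infty)$, the latter by zero, and take Laplace transforms, denoted by a tilde. The transforms of $\hat\chi^{(1)}$ and $\p_t\hat\chi^{(1)}$ are
\[
-i\,\widehat{\cR(z)\chi(0)}+R(z)\tilde F\qquad\text{and}\qquad -i\,\widehat{\cR(z)\chi_1}+R(z)\tilde{\dot F}.
\]
By the dual estimate above, the first term in each is the transform of a function with $L^2$-norm at most $C\mathcal B$. The transform of $\hat\chi^{(2)}$ is
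\[
\oint_\Gamma\frac{R(z)-R(z')}{z-z'}\,\tilde F_1(z,z')\,dz' .
\]
The multiplier here is $O((1+|z|)^{-1})$, uniformly in $z'\in\Gamma$. So $\hat\chi^{(2)}$ has $H^1$-norm at most $C\mathcal B$.
\end{proof}

Define the real-linear maps
\[
\cW a=\cN'(q)a-V_0a=(V-V_0)a+\frac{2\kappa}{q^*v}\Re(v^*a)\,v,\qquad \cW_\vartheta=e^{-i\vartheta}\cW e^{i\vartheta}.
\]

\begin{lemma}\label{l:loop}
If $\vartheta\in C^1([0,t_1],\R)$ and $\sup|\dot\vartheta-\omega|$ is small enough, then $\|a\|_2\le C\|a-K*(\cW_\vartheta a)\|_2$ for all $a\in L^2(0,t_1)$.
\end{lemma}

\begin{proof}
In terms of $a'=e^{i\vartheta}a$, the operator is
\[
a'\ \longmapsto\ a'(t)-\int_{[0,t]}K(dt')\,e^{i(\vartheta(t)-\vartheta(t-t'))}\,\cW a'(t-t').
\]
Replacing $\vartheta$ by $\omega t$ changes its norm by at most $C\int\min(2,t'\sup|\dot\vartheta-\omega|)\,|K|(dt')$. This is small by dominated convergence, so we may take $\vartheta=\omega t$.

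On the pair $(a',\bar a')$, the operator is then a causal convolution with symbol $I-\mathbf R(\Lambda)\mathbf W$. Here $\mathbf R=\diag(R(z_+),R(z_-)^T)$, and $\mathbf W$ is the complexification of $\cW$. The determinant of this symbol equals that of the induced map on $\C^4/\ker\mathbf W$. The pole terms in \eqref{R} do not affect the induced map. Indeed, the contribution of $j=1$ to $\mathbf R\mathbf W$ has its range spanned by $(q,-\bar q)\in\ker\mathbf W$, and the contribution of $j=2$ vanishes because $\hat\varphi_2^*v=0$. Therefore, by \eqref{Tinv} and \eqref{det},
\[
\det(I-\mathbf R\mathbf W)=\frac{\det\bM(\Lambda)}{\det(B(z_+)-V_0)\det(B(z_-)-V_0)}
=\begin{cases}\frac{d^2}4\,\ell(Y_+)\ell(Y_-)\,\Delta&\text{in case (I)},\\[2pt] \Delta&\text{in case (II)}.\end{cases}
\]
For $\Lambda$ in the closed upper half-plane or at infinity, $Y_\pm\in\overline\DD$, and so $p\in\overline\DD\setminus[-1,p_T)$ by \eqref{curve}. Hence $\Delta\ne0$ by \eqref{hG} and \eqref{nomode}.

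In case (I), $\ell$ can vanish in $\overline\DD$ only if $b>0$ and $0<|\eta|\le1$. By \eqref{curve}, at most one of $Y_\pm$ equals $\eta$, and the zero of $\ell$ is then cancelled by the pole of $G$. So the determinant never vanishes, and the Paley--Wiener theorem gives a bounded causal inverse.
\end{proof}

\subsection{Proof of Theorem~\ref{t:stab}}

\noindent{\bf Nearby solitary waves.}
Let $s$ be close to $s_0=f(\tau)$. The eigenpairs $(\omega_j,\varphi_j)$ are also eigenpairs of $H_V=H_{s_0M}$. They are simple, within their parity class in case (II). So they continue smoothly to eigenpairs $(\omega_j(s),\varphi_j(s))$ of $H_{sM}$, which we normalize by $\|\varphi_j(s)\|_{L^2}=1$ and $\langle\varphi_j,\varphi_j(s)\rangle>0$. Put $\tau_j(s)=\hat\varphi_j(s)^*M\hat\varphi_j(s)$. For $\zeta\in\C^{\mathcal I}$ near the circle $\{|\zeta_1|=\rho,\ \zeta_2=0\}$, consider the equation
\begin{equation}\label{s}
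s=f\Big(\sum_j|\zeta_j|^2\tau_j(s)\Big).
\end{equation}
In case (I), all terms with index $2$ are to be omitted.

Differentiating the eigenvalue equation shows that $\p_s\varphi_1(s_0)$ is the reduced resolvent of $H_V$ at $\omega$ applied to $\delta M\hat\varphi_1$. Hence $\tau_1'(s_0)=2\hat\varphi_1^*MR_0M\hat\varphi_1$, where $R_0$ is the constant term of the Laurent series of $(B(z)-V)^{-1}$ at $\omega$. By \eqref{k} and \eqref{nomode},
\[
1-\rho^2f'(\tau)\tau_1'(s_0)=1-\kappa\lim_{\Lambda\to0}\big(k(z_+)+k(z_-)\big)=\frac\kappa d\big(y-h(0)\big)\ne0 .
\]
So \eqref{s} defines $s$ as a smooth function of the $|\zeta_j|^2$. Set $\Psi(\zeta)=\sum_j\zeta_j\varphi_j(s)$. In case (II) we have $\hat\varphi_1(s)^*M\hat\varphi_2(s)=0$. Thus in both cases $\Psi(\zeta)$ satisfies the nonlinear jump condition, and $\sum_j\zeta_je^{-i\omega_j(s)t}\varphi_j(s)$ is an exact solution.

\smallskip\noindent{\bf Modulation.}
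The map $\zeta\mapsto(\langle\varphi_j,\Psi(\zeta)\rangle)_j$ has differential $I$ on the circle. So, near the orbit, we can write uniquely
\[
\psi=\Psi(\zeta)+\chi,\qquad \chi=\Pi\chi .
\]
The quantity $\mathcal D=\big||\zeta_1|-\rho\big|+|\zeta_2|+\|\chi\|_\cH$ is comparable to the distance from $\psi$ to the orbit. Suppose that $\mathcal D\le\varepsilon$ on $[0,t_1]$, where $\varepsilon$ is small. Write $\zeta_1=|\zeta_1|e^{-i\vartheta}$ and $r_j=i\dot\zeta_j-\omega_j(s)\zeta_j$. Then
\begin{equation}\label{chi}
i\p_t\chi=H\chi-\delta F-\mathcal E,
\end{equation}
where
\[
F=\cN(\hat\Psi+\hat\chi)-\cN(\hat\Psi)-V_0\hat\chi,\qquad
\mathcal E=\sum_j(r_j+i\dot s\,\zeta_j\p_s)\varphi_j(s).
\]
Since $\hat\Psi=e^{-i\vartheta}q+O(\varepsilon)$, we have
\begin{equation}\label{F}
F=\cW_\vartheta\hat\chi+O(\varepsilon|\hat\chi|).
\end{equation}

Pair \eqref{chi} with $\varphi_j$. Because $\langle\varphi_j,\p_s\varphi_j(s)\rangle=O(\varepsilon)$ and $\frac d{dt}|\zeta_j|^2=2\Im(\bar\zeta_jr_j)$, we obtain $r_j=-\hat\varphi_j^*F+O(\varepsilon|\hat\chi|)$. Now $q^*\cW a=2\kappa\Re(v^*a)$ is real, and $|\zeta_2|\le\varepsilon$. So $\Im(\bar\zeta_jr_j)=O(\varepsilon|\hat\chi|)$ for each $j$. Therefore
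\begin{equation}\label{mod}
|r_j|\le C|\hat\chi|,\qquad|\dot s|\le C\varepsilon|\hat\chi|,\qquad|\dot\vartheta-\omega|\le C\varepsilon .
\end{equation}
In particular $\dot\zeta$ is bounded, and differentiating $F$ gives
\begin{equation}\label{Fdot}
\dot F=\cW_\vartheta\,\p_t\hat\chi+O\big(\varepsilon|\p_t\hat\chi|+|\hat\chi|\big).
\end{equation}

Next, $(H-\omega_j(s))\varphi_j(s)=\delta\xi_j(s)$, where $\xi_j(s)=(sM-V_0)\hat\varphi_j(s)$ vanishes at $s=s_0$. Thus $\Pi\varphi_j(s)=\cR(\omega_j(s))\delta\xi_j(s)$. By Cauchy's formula, the projection of \eqref{chi} has the form \eqref{lineq}, with
\begin{equation}\label{F1}
F_1(t,z')=\frac1{2\pi i}\sum_j(r_j+i\dot s\,\zeta_j\p_s)\frac{\xi_j(s)}{z'-\omega_j(s)}=O(\varepsilon|\hat\chi(t)|).
\end{equation}

\smallskip\noindent{\bf Orbital stability.}
Lemmas~\ref{l:lin} and~\ref{l:loop}, together with \eqref{F}--\eqref{F1}, give
\[
\|\hat\chi\|_2\le C(\varepsilon_0+\varepsilon\|\hat\chi\|_2),\qquad
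\|\p_t\hat\chi\|_2\le C(\varepsilon_0+\|\hat\chi\|_2+\varepsilon\|\p_t\hat\chi\|_2).
\]
For small $\varepsilon$, the norms of $\hat\chi$, $\p_t\hat\chi$, $F$, $\dot F$ and $F_1$ are therefore $O(\varepsilon_0)$. Lemma~\ref{l:lin} then gives $\|\chi(t)\|_\cH\le C\varepsilon_0$.

Let $\Pi_1=I$ in case (I). In case (II), let $\Pi_j$ be the projection onto the parity class of $\varphi_j$. The norms $\|\Pi_j\psi\|_{L^2}$ are conserved, because $\Pi_j\psi$ solves $i\p_tu=Du$ with the Hermitian jump matrix $f(\hat\psi^*M\hat\psi)M$. Since
\begin{equation}\label{charge}
\Pi_j\psi=\zeta_j\varphi_j(s)+\Pi_j\chi,
\end{equation}
we conclude that $\mathcal D\le C\varepsilon_0$ on $[0,t_1]$, with $C$ independent of $t_1$. Choose $\varepsilon_0$ so that $C\varepsilon_0<\varepsilon/2$. By continuity and local existence, the solution is global and all these bounds hold with $t_1=\infty$.

\smallskip\noindent{\bf Convergence.}
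By Lemma~\ref{l:lin}, $\chi(t)-e^{-itH}\chi_+\to0$ in $L^2$ for some $\chi_+=\Pi\chi_+$. The resolvents of $H$ and $H_0$ differ by an operator of finite rank, built from the functions \eqref{uz}. Between compactly supported vectors, the resolvent of $H$ has locally bounded boundary values away from $\pm1$ and the $\omega_j$. So $H$ is absolutely continuous on the range of $\Pi$.

The Kuroda--Birman theorem states that the wave operators exist and are complete when the difference of the resolvents is of trace class \cite[Theorem XI.9]{RS}. It gives $\psi_+$ such that $\chi(t)-e^{-itH_0}\psi_+\to0$ in $L^2$.

Finally, $\chi(t)\to0$ weakly, the norms $\|\Pi_j\chi(t)\|_{L^2}$ converge, and $\varphi_j(s)$ stays in a compact set. Taking norms in \eqref{charge}, we see that $|\zeta_j(t)|$ has a limit $\rho_j$. Hence $s(t)$ has a limit $s_+$. The theorem follows with $\phi_j^+=\rho_j\varphi_j(s_+)$ and $\omega_j^+=\omega_j(s_+)$. \qed

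\subsection{Applications}

\begin{corollary}
Let $f(\tau)=|\tau|^\kappa$ with $\kappa>0$.
\begin{enumerate}
\item Let $M$ be diagonal with $M_{11}>0$ and $M_{22}\ne0$; for example, $M=\sigma_3$. The even-odd wave is asymptotically stable in the sense of Theorem~\ref{t:stab} if $\omega<\mathcal T_\kappa$, and orbitally unstable if $\omega>\Omega_\kappa$. If $\kappa\le2^{-1/2}$, it is asymptotically stable for all $\omega\in(-1,1)$.
\item For $M=\sigma_3+\epsilon\sigma_1$, every spectrally unstable wave in Theorem~\ref{t:broken} is orbitally unstable.
\item In Theorem~\ref{t:nonrel}, if $\kappa<2^{-1/2}$ and $\mathfrak m>0$, then the waves with $\omega$ close to $1$ are asymptotically stable.
\end{enumerate}
\end{corollary}

\begin{proof}
In Part 1, $|\eta|\ne1$ and $h(1)=\omega<y$. The equation $h=y$ has no solution if $\omega=0$, and otherwise has the single solution $p=\omega/\Omega_\kappa-1$. One has $p<p_T$ if and only if $\omega<4\Omega_\kappa^2/(1+4\Omega_\kappa)=\mathcal T_\kappa$. Also, $\mathcal T_\kappa\ge1$ if and only if $2\kappa^2\le1$.

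In Part 2, $|h(1)|=\omega d^2<|y|$.

In Part 3 we are in case (I), and the nonreal roots of $P$ lie outside $\overline\DD$. The real root tends to $(\kappa-1)/(\kappa+1)$. This is less than $2\sqrt2-3$, which is the limit of $p_T$.
\end{proof}

\begin{remark}
For the Soler model with $\mathcal T_\kappa<\omega<\Omega_\kappa$, the linearization has an internal mode, and \eqref{nomode} fails. Nonlinear stability there should depend on a Fermi golden rule, as in \cite{KKS}. We leave this case open.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bec} M. Beceanu, New estimates for a time-dependent Schr\"odinger equation, \emph{Duke Math. J.} 159 (2011), 417--477.

\bibitem{B6} N. Boussa\"{\i}d, C. Cacciapuoti, R. Carlone, A. Comech, D. Noja, A. Posilicano, Spectral stability and instability of solitary waves of the Dirac equation with concentrated nonlinearity, \emph{Commun. Pure Appl. Anal.} 22 (2023), 3029--3067; arXiv:2006.03345.

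\bibitem{BC18} N. Boussa\"{\i}d, A. Comech, Spectral stability of bi-frequency solitary waves in Soler and Dirac--Klein--Gordon models, \emph{Commun. Pure Appl. Anal.} 17 (2018), 1331--1347.

\bibitem{BCu} N. Boussa\"{\i}d, S. Cuccagna, On stability of standing waves of nonlinear Dirac equations, \emph{Comm. Partial Differential Equations} 37 (2012), 1001--1056.

\bibitem{BKKS} V. Buslaev, A. Komech, E. Kopylova, D. Stuart, On asymptotic stability of solitary waves in Schr\"odinger equation coupled to nonlinear oscillator, \emph{Comm. Partial Differential Equations} 33 (2008), 669--705.

\bibitem{CCNP} C. Cacciapuoti, R. Carlone, D. Noja, A. Posilicano, The one-dimensional Dirac equation with concentrated nonlinearity, \emph{SIAM J. Math. Anal.} 49 (2017), 2246--2268.

\bibitem{CPS} A. Comech, T. V. Phan, A. Stefanov, Asymptotic stability of solitary waves in generalized Gross--Neveu model, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 34 (2017), 157--196.

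\bibitem{CPV} S. Cuccagna, D. Pelinovsky, V. Vougalter, Spectra of positive and negative energies in the linearized NLS problem, \emph{Comm. Pure Appl. Math.} 58 (2005), 1--29.

\bibitem{GLS} G. Gripenberg, S.-O. Londen, O. Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

\bibitem{Kato} T. Kato, Wave operators and similarity for some non-selfadjoint operators, \emph{Math. Ann.} 162 (1966), 258--279.

\bibitem{KKS} A. Komech, E. Kopylova, D. Stuart, On asymptotic stability of solitons in a nonlinear Schr\"odinger equation, \emph{Commun. Pure Appl. Anal.} 11 (2012), 1063--1079.

\bibitem{KK} E. Kopylova, A. Komech, Global attractor for 1D Dirac field coupled to nonlinear oscillator, arXiv:1901.08963.

\bibitem{Miz} T. Mizumachi, Asymptotic stability of small solitary waves to 1D nonlinear Schr\"odinger equations with potential, \emph{J. Math. Kyoto Univ.} 48 (2008), 471--497.

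\bibitem{PS} D. Pelinovsky, A. Stefanov, Asymptotic stability of small gap solitons in nonlinear Dirac equations, \emph{J. Math. Phys.} 53 (2012), 073705.

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, 1979.

\bibitem{SW} A. Soffer, M. Weinstein, Multichannel nonlinear scattering for nonintegrable equations, \emph{Comm. Math. Phys.} 133 (1990), 119--146.

\end{thebibliography}

\end{document}
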